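\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fct}[thm]{Fact}
\newtheorem*{qu}{Question}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\newtheorem*{clm}{Claim}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Autf}{Autf}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Mul}{Mul}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\st}{st}
\newcommand{\mon}{\mathfrak C}
\newcommand{\N}{{\bf N}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\EZ}{{\bf E}_0}
\newcommand{\KP}{{\mathit{KP}}}
\newcommand{\restr}{\mathord{\upharpoonright}}
\newcommand{\ol}{\overline}

\begin{document}

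\title[Borel cardinalities and Lascar groups]{Borel cardinalities of bounded invariant equivalence relations and the inverse problem for Lascar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krupiński and Rzepecki proved that a bounded, orbital, $F_\sigma$ equivalence relation on a complete type is either type-definable or non-smooth. We show that the Borel cardinalities of arbitrary bounded invariant equivalence relations on complete types are exactly those of coset spaces of compact Polish groups, and we embed $\EZ$ into every analytic relation of this kind which is not type-definable, in any language. We then show that the Lascar Galois groups of first order theories are exactly the quotients of compact groups by compactly generated normal subgroups. Finally, we prove that an essentially countable Lascar strong type is essentially hyperfinite, which refutes a conjecture of Krupiński, Pillay and Solecki.
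\end{abstract}

\maketitle

\section{Introduction}
\subsection{Preface}
Let $E$ be a bounded invariant equivalence relation on the set of realisations of a complete type in a countable theory. The main theorem of \cite{KR16} says that if $E$ is $F_\sigma$ and orbital, then it is type-definable or non-smooth. This extends the theorem of \cite{KMS14} about Lascar strong types, and was found independently in \cite{KM14}. Both additional hypotheses were removed in \cite{KPR18}. The most precise result we know of is that of \cite{KR20} (see also \cite{Rze18}). It identifies the classes of $E$ with the cosets of a subgroup of a compact Polish group, and shows that the coset relation is Borel reducible to $E$. The two relations are shown there to be bireducible when the theory has NIP, or when $E$ is coarser than the Kim-Pillay strong type.

These theorems do not say which Borel cardinalities occur. For Lascar strong types, $\EZ$ and $\ell^\infty$ were found in \cite{KPS13}, where it was conjectured that every non-smooth $K_\sigma$ relation occurs. The situation for the Lascar Galois group is similar. It is always a quotient of a compact group \cite{KPR18}, by a compactly generated normal subgroup \cite{Hru19,Hru20}. In the other direction, every compact Hausdorff group occurs, by a construction of Bouscaren, Lascar and Pillay (see \cite{Zie02}), but the non-Hausdorff Galois groups seem to be known only through particular families of examples.

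We prove four results.
\begin{enumerate}
\item Theorem~\ref{thm:ctbl} shows that $E$ is always bireducible with the coset relation, with no assumption on the countable theory or on $E$.
\item Theorem~\ref{thm:unctbl} concerns arbitrary languages. It extends the embedding of $\EZ$ from \cite[Section 3.2]{KR16} from orbital $F_\sigma$ relations to all analytic ones. An extension of this kind was conjectured in \cite{KPR18}, and partial results appear in \cite{KPR18,Rze18}.
\item Theorem~\ref{thm:char} is a complete characterisation. The Lascar Galois groups are precisely the quotients $G/N$, where $G$ is compact and $N$ is normal and compactly generated. The theorem also lists all Borel cardinalities of Galois groups, and of bounded invariant relations on complete types.
\item Theorem~\ref{thm:tri} sharpens the main theorem of \cite{KR16} under its original hypotheses: $E$ is smooth, or bireducible with $\EZ$, or not essentially countable. In particular, Conjecture~2 of \cite{KPS13} is false.
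\end{enumerate}

Section 2 sets up the language, and the results are proved in Sections 3, 4 and 5. The compact group in Section 3 is built as in \cite{KPR18,KR20}. The additional point is that it is tied to the whole type space by a closed relation; this is a short step, close in spirit to the quasi-homomorphisms of \cite{Hru20}. Most of the new work is in Sections 4 and 5.

\subsection{Conventions}
Unless we construct a particular theory, $T$ is any complete theory and $\mon$ is its monster model. The size $|T|$ is always taken to be infinite. Models, tuples and parameter sets are small. Invariant means $\Aut(\mon)$-invariant, while type-definable sets may have parameters. We write $S_a(M)=\{\tp(b/M)\mid b\equiv a\}$, and $Y_M$ for the set of types over $M$ of elements of $Y$.

Compact spaces and groups are Hausdorff; otherwise we say quasi-compact. A subgroup is \emph{compactly generated} if it is algebraically generated by a compact set. For $H\leq G$, we denote by $E_H$ the relation on $G$ of lying in the same left coset of $H$. Equality on $A$ is $\Delta(A)$, and $\EZ$ is eventual equality on $2^\N$.

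A subset of a compact space is \emph{analytic} if it is obtained from closed sets by the Souslin operation. Such sets have the Baire property, and are preserved by continuous images and preimages between compact spaces. Analytic and $F_\sigma$ subsets of $\mon$ are defined with type-definable sets in place of closed ones.

\subsection{Preliminaries}
We use the following standard material.
\begin{enumerate}
\item Lascar strong types \cite{CLPZ01,Zie02}. The group $\Autf(\mon)$ is generated by the pointwise stabilisers of models, and $\Gal(T)=\Aut(\mon)/\Autf(\mon)$. The orbit relation $\equiv_L$ of $\Autf(\mon)$ is the finest bounded invariant equivalence relation. It is induced by the Lascar distance $d_L$, where $d_L(a,b)\leq 1$ means that $a,b$ begin an infinite indiscernible sequence. Tuples of the same type over a model are at distance at most $2$.

A symmetric formula $\theta(x,y)$ is \emph{thick} if for some $n$ there are no $a_1,\dots,a_n$ with $\neg\theta(a_i,a_j)$ for all $i<j$. Thick formulas are reflexive, are closed under conjunction, and together define $d_L(x,y)\leq1$.

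\item The Galois group \cite{CLPZ01,KPS13}. If $m$ enumerates a model $M$, then $q=\tp(\sigma m/M)\mapsto[q]:=\sigma\Autf(\mon)$ is a well-defined surjection $S_m(M)\to\Gal(T)$. It gives $\Gal(T)$ its quotient topology and, in the countable case, its Borel cardinality. The closure of the identity is $\Gal_0(T)$, and $\Gal(T)/\Gal_0(T)$ is the Kim-Pillay Galois group.

\item Borel cardinalities \cite[Section 2]{KR16}. A bounded invariant relation $E$ induces an equivalence relation $E^M$ on types over $M$, which is closed or $F_\sigma$ exactly when $E$ is type-definable or $F_\sigma$. In the countable case, if $Y$ is type-definable and $E$-saturated, the Borel cardinality of $E\restr_Y$ is that of $E^M\restr_{Y_M}$, for any countable $M$. We call $E$ \emph{orbital} if it is the orbit relation of a subgroup of $\Aut(\mon)$.

\item Descriptive set theory \cite{Kec95,JKL02}. A relation is \emph{essentially countable} if it is Borel reducible to a countable Borel equivalence relation. Hyperfinite relations are reducible to $\EZ$, and $\EZ$ is reducible to each non-smooth Borel equivalence relation.
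\end{enumerate}

We also need the following fact from topological dynamics.

\begin{fct}[{\cite[Chapter IX]{Gla76}; see also \cite{KPR18}}]\label{fct:tau}
Let $\Gamma$ be a discrete group, $I$ a minimal left ideal of $\beta\Gamma$, and $u\in I$ an idempotent, so that $uI$ is a group with identity $u$. For $A\subseteq\beta\Gamma$, let $u\circ A$ be the set of limits of nets $(\sigma_ia_i)$ with $\sigma_i\in\Gamma$, $\sigma_i\to u$ and $a_i\in A$. Then $u\circ A$ is closed, $uA\subseteq u\circ A$, and $u(u\circ A)\subseteq u\circ A$.

The operator $\cl_\tau(A)=(u\circ A)\cap uI$ defines a quasi-compact topology $\tau$ on $uI$. The intersection $H(uI)$ of the $\tau$-closures of all $\tau$-neighbourhoods of $u$ is a normal subgroup, and $uI/H(uI)$ is a compact group in the quotient topology.
\end{fct}

\section{Framework}
\subsection{Correspondences}
\begin{dfn}
Let $E$ and $F$ be equivalence relations on compact spaces $A$ and $B$. A \emph{correspondence} between them is a closed set $R\subseteq A\times B$ which projects onto $A$ and onto $B$, such that $a\mathrel{E}a'\iff b\mathrel{F}b'$ whenever $(a,b),(a',b')\in R$.
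\end{dfn}

The graph of a continuous surjective reduction is an example.

\begin{lem}\label{lem:corr}
Suppose $R$ is a correspondence between $E$ and $F$.
\begin{enumerate}
\item The induced bijection $A/E\to B/F$ is a homeomorphism. A saturated subset of $A$ is closed, $F_\sigma$ or analytic if and only if the matching subset of $B$ is. The same holds for the relations $E$ and $F$ themselves.
\item If $A$ and $B$ are metrisable, there are Borel maps $A\to B$ and $B\to A$ sending each point to an $R$-related point. In particular, $E\sim_BF$.
\end{enumerate}
\end{lem}
\begin{proof}
The projections $R\to A$ and $R\to B$ are continuous surjections of compact spaces, and they pull $E$ and $F$ back to the same relation. This gives (1). In the metrisable case they have Borel sections \cite[Exercise 24.20]{Kec95}, which gives (2).
\end{proof}

\subsection{Products of types}
Let $m$ enumerate a model $M$, and put $S=S_m(M)$ and $x_0=\tp(m/M)$. Following \cite{KR20}, we call $M$ \emph{ambitious} if the $\Aut(M)$-orbit of $x_0$ is dense in $S$.

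\begin{lem}[cf.\ \cite{KR20}]
Every set $A$ lies in an ambitious model of size at most $|A|+|T|$.
\end{lem}
\begin{proof}
Build increasing chains of models $M_k\supseteq A$ and groups $\Sigma_k\leq\Aut(\mon)$ of size at most $|A|+|T|$, with $\Sigma_kM_k\subseteq M_{k+1}$. Arrange that for each finite tuple $a$ in $M_k$ and each formula $\varphi$ over $M_k$ consistent with $\tp(a)$, some $\sigma\in\Sigma_k$ satisfies $\varphi(\sigma a)$. Then $\bigcup_kM_k$ is ambitious.
\end{proof}

Put $\Gamma=\Aut(M)$. The action of $\Gamma$ on $S$ extends to an action of the semigroup $\beta\Gamma$ such that $f\mapsto fq$ is continuous for each $q$. Define
\[
\Mul=\{(\tp(\sigma m/M),\tp(\sigma' m/M),\tp(\sigma\sigma' m/M))\mid\sigma,\sigma'\in\Aut(\mon)\}\subseteq S^3 .
\]
Thus $(q,q',q'')\in\Mul$ implies $[q][q']=[q'']$.

\begin{lem}\label{lem:mul}
The set $\Mul$ is closed, and $(fx_0,q,fq)\in\Mul$ for all $f\in\beta\Gamma$ and $q\in S$. Hence $\rho(f)=[fx_0]$ is a semigroup homomorphism $\beta\Gamma\to\Gal(T)$.
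\end{lem}
\begin{proof}
Every pair $(n,n')$ with $n\equiv n'\equiv m$ has the form $(\sigma m,\sigma\sigma'm)$, and then $\tp(n'n)=\tp(\sigma'm,m)$. So the associated triple is a continuous function of $\tp(nn'/M)$, and $\Mul$ is a continuous image of a compact space. The second assertion holds for $f\in\Gamma$, as we see by extending $f$ to $\mon$, and so for all $f$ by continuity. Taking $q=f'x_0$ gives $\rho(f)\rho(f')=\rho(ff')$.
\end{proof}

\section{The technical theorem}
\subsection{A compact cover of the Galois group}
\begin{thm}\label{thm:cover}
Let $M$ be ambitious. There are a compact group $G$ of weight at most $|T|+|M|$ and an epimorphism $r\colon G\to\Gal(T)$ with the following properties.
\begin{enumerate}
\item There is a closed set $R\subseteq G\times S$, projecting onto both factors, such that $r(g)=[q]$ for all $(g,q)\in R$.
\item The kernel of $r$ is compactly generated.
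\item For each subtuple $a$ of $m$ there are a closed subgroup $D\leq G$, a closed set $Z_a\subseteq S_a(M)$ and a continuous surjection $\zeta\colon Z_a\to G/D$ such that if $\zeta(q)=gD$, then the realisations of $q$ lie in $r(g)[a]_{\equiv_L}$.
\end{enumerate}
\end{thm}
\begin{proof}
Take $I$ and $u$ as in Fact~\ref{fct:tau}, and let $\pi\colon uI\to G_1=uI/H(uI)$ be the quotient map. Bars denote closure in $\beta\Gamma$. Put $Z=\ol{uI}\subseteq I$, and define $j\colon Z\to G_1$ by $j(f)=\pi(uf)$. This map extends $\pi$.

\emph{The map $j$ is continuous.} If $A\subseteq uI$ and $f\in\ol A$, then $f\in u\circ A$, so $uf\in\cl_\tau(A)$. Therefore $j[\ol A]$ lies in the closure of $\pi[A]$. Now let $f\in Z$, let $O$ be an open neighbourhood of $j(f)$, and put $A=uI\setminus\pi^{-1}[O]$. Then $Z\setminus\ol A$ is a neighbourhood of $f$. It lies in $\ol{\pi^{-1}[O]}$, so $j$ maps it into the closure of $O$. Since $G_1$ is regular, continuity follows.

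\emph{The map $\rho$ is trivial on $H(uI)$.} As $u$ is idempotent, $\rho(u)=1$. For $h\in uI$ consider the closed set
\[
F_h=\{f\in\beta\Gamma\mid (ux_0,fx_0,hx_0)\in\Mul\}.
\]
Each $f\in F_h$ satisfies $\rho(f)=\rho(h)$. If $h\in\cl_\tau(A)$, then $\ol A$ meets $F_h$: write $h=\lim\sigma_ia_i$ as in Fact~\ref{fct:tau}, pass to a subnet on which $a_i$ converges, and use Lemma~\ref{lem:mul}.

Suppose $h\in H(uI)$. By compactness, some $f\in F_h$ lies in $\ol V$ for every $\tau$-neighbourhood $V$ of $u$. For each open $O\ni f$ we then have $u\in\cl_\tau(O\cap uI)$, so $\ol O$ meets $F_u$. Hence $f\in F_u$, and $\rho(h)=\rho(f)=\rho(u)=1$. We obtain a homomorphism $r_1\colon G_1\to\Gal(T)$ with $r_1\circ j=\rho\restr_Z$.

\emph{Proof of (3) and the bound on the weight.} Put $x_a=\tp(a/M)$. The realisations of $fx_a$ lie in $\rho(f)[a]_{\equiv_L}$. The set $D_a=\{d\in uI\mid dx_a=ux_a\}$ is a subgroup of $uI$, and $\rho[D_a]$ fixes $[a]_{\equiv_L}$. It is $\tau$-closed, because if $d=\lim\sigma_id_i$ with $\sigma_i\to u$ and $d_i\in D_a$, then $dx_a=\lim\sigma_iux_a=ux_a$. So $\pi[D_a]$ is closed in $G_1$.

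If $f,f'\in Z$ and $fx_a=f'x_a$, then $(uf)^{-1}(uf')\in D_a$. Thus $fx_a\mapsto j(f)\pi[D_a]$ is a well-defined surjection from $Z_a:=Zx_a$ onto $G_1/\pi[D_a]$. It is continuous because $Z\to Z_a$ is a quotient map.

Taking $a=m$, we see that $G_1/\pi[D_m]$ has weight at most $|T|+|M|$. Let $G$ be the quotient of $G_1$ by the normal core of $\pi[D_m]$. It acts faithfully on this space, so evaluation on a dense set shows that the weight of $G$ has the same bound. Since $\rho$ is trivial on $D_m$, the map $r_1$ induces $r\colon G\to\Gal(T)$. Since $D_m\subseteq D_a$, we get (3) with $D$ the image of $D_a$. From now on we regard $j$ as a map onto $G$.

\emph{Proof of (1).} Let $R$ consist of the pairs $(j(z),q)$, with $z\in Z$ and $q\in S$, such that $q=zx_0$, or
\[
(ux_0,q,s)\in\Mul\quad\text{and}\quad(s,ux_0,zx_0)\in\Mul\qquad\text{for some }s\in S.
\]
This set is closed, it projects onto $G$, and each of its elements satisfies $r(j(z))=[zx_0]=[q]$. As $M$ is ambitious, each $q\in S$ equals $fx_0$ for some $f\in\beta\Gamma$. By Lemma~\ref{lem:mul}, the displayed condition holds with $s=ufx_0$ and $z=ufu\in uI$. So $R$ projects onto $S$, and in particular $r$ is surjective.

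\emph{Proof of (2).} Let $K$ be the union of the compact sets
\begin{gather*}
\{g_1g_2g_3^{-1}\mid (g_i,q_i)\in R,\ (q_1,q_2,q_3)\in\Mul\},\\
\{g\mid (g,\tp(n/M))\in R\text{ for some $n$ with }d_L(n,m)\leq2\}.
\end{gather*}
The conjugates of the elements of $K$ form a compact set, which generates a normal subgroup $N\leq\ker r$. For $\sigma\in\Aut(\mon)$ choose any $g_\sigma$ with $(g_\sigma,\tp(\sigma m/M))\in R$. Whatever the choices, $\sigma\mapsto g_\sigma N$ is a homomorphism which is trivial on the pointwise stabilisers of models, and hence on $\Autf(\mon)$. Each $g\in\ker r$ can be chosen as $g_\sigma$ for some $\sigma\in\Autf(\mon)$, so $g\in N$.
\end{proof}

\begin{cor}\label{cor:corr}
With $M,G,r$ as above, let $a$ be any tuple and $E$ a bounded invariant equivalence relation on $[a]_\equiv$. Put
\[
H=\{g\in G\mid r(g)[a]_E=[a]_E\}.
\]
For each model $M'\supseteq M\cup a$, there is a correspondence between $E_H$ and $E^{M'}$ which matches $gH$ with $r(g)[a]_E$.

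Consequently, $H$ is closed if and only if $E$ is type-definable, and $H$ is $F_\sigma$ or analytic whenever $E$ is. If $Y\ni a$ is a type-definable $E$-saturated subset of $[a]_\equiv$, then $G_Y=\{g\mid r(g)[a]_E\subseteq Y\}$ is a closed union of left cosets of $\ol H$, and contains $\ol H$.
\end{cor}
\begin{proof}
Let $m'$ enumerate $M'$. Pull $R$ back along the restriction map $S_{m'}(M')\to S$, and push it forward along $S_{m'}(M')\to S_a(M')$. Both maps are continuous surjections, so the result is a correspondence as required. For the rest, take $M'$ large enough to contain the parameters involved and apply Lemma~\ref{lem:corr}, noting that a closed set containing $gH$ contains $g\ol H$.
\end{proof}

\subsection{The countable case}
\begin{thm}\label{thm:ctbl}
Let $T$ be countable. There are a compact Polish group $G$ and an epimorphism $r\colon G\to\Gal(T)$, with $F_\sigma$ kernel $N$, such that:
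\begin{enumerate}
\item $\Gal(T)\sim_BE_N$ and $\Gal_0(T)\sim_BE_N\restr_{\ol N}$;
\item for every countable tuple $a$ and all $E,H,Y$ as in Corollary~\ref{cor:corr},
\[
E\sim_BE_H\qquad\text{and}\qquad E\restr_Y\sim_B\Delta(G_Y/\ol H)\times E_H\restr_{\ol H}.
\]
\end{enumerate}
\end{thm}
\begin{proof}
Apply Theorem~\ref{thm:cover} to a countable ambitious model. Then $R$ is a correspondence between $E_N$ and the relation $[q]=[q']$ on $S$. It matches $\ol N$ with the preimage of $\Gal_0(T)$, so (1) follows from Lemma~\ref{lem:corr}.

In the same way, Corollary~\ref{cor:corr} gives $E\sim_BE_H$ and $E\restr_Y\sim_BE_H\restr_{G_Y}$. If $s$ is a Borel section of $G\to G/\ol H$, then $g\mapsto(g\ol H,s(g\ol H)^{-1}g)$ is an isomorphism from $E_H\restr_{G_Y}$ to the product in (2).
\end{proof}

\subsection{The uncountable case}
The \emph{sub-Vietoris topology} of \cite{KR16} on the power set of a space is generated by the sets $\{A\mid A\cap F=\emptyset\}$ with $F$ closed. In a compact space, any family of pairwise disjoint nonempty closed sets is Hausdorff in this topology, by normality.

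\begin{thm}\label{thm:unctbl}
Let $T$ be arbitrary and $a$ a tuple of length $\lambda$. Suppose $E$ is an analytic bounded invariant equivalence relation on $[a]_\equiv$ which is not type-definable, and $Y\ni a$ is a type-definable $E$-saturated subset of $[a]_\equiv$. Then there are a model $M$ of size at most $|T|+\lambda$ and a homeomorphic embedding $\psi\colon2^\N\to\mathcal P(Y_M)$, for the sub-Vietoris topology, such that:
\begin{enumerate}
\item the sets $\psi(\eta)$ are nonempty, closed and pairwise disjoint;
\item if $\eta\mathrel{\EZ}\eta'$, then $\psi(\eta)$ and $\psi(\eta')$ have the same $E^M$-saturation;
\item otherwise, their $E^M$-saturations are disjoint.
\end{enumerate}
\end{thm}
\begin{proof}
Choose an ambitious $M\supseteq a$ of size at most $|T|+\lambda$. Take $G,D,\zeta$ from Theorem~\ref{thm:cover} and $H$ from Corollary~\ref{cor:corr}; note that $D\leq H$. The group $H$ has the Baire property in $\ol H$ and is not closed, so it is meagre in $\ol H$ by Pettis' theorem. Choose closed, symmetric, nowhere dense subsets $C_0\subseteq C_1\subseteq\dots$ of $\ol H$ with $D\subseteq C_0$ and $H\subseteq\bigcup_nC_n$.

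We run the usual Glimm-Effros construction in $\ol H$. We choose $h_n\in H$ and closed neighbourhoods $U_n$ of $1$, with $U_0=\ol H$. Writing $t_s=h_{n-1}^{s(n-1)}\cdots h_0^{s(0)}$ for $s\in2^n$, we require that
\[
U_{n+1}\cup U_{n+1}h_n\subseteq U_n,\qquad t_s^{-1}U_{n+1}^{-1}U_{n+1}h_nt_{s'}\cap C_n=\emptyset\quad(s,s'\in2^n).
\]
To do so, pick $h_n\in H$ in the interior of $U_n$ and outside the nowhere dense set $\bigcup_{s,s'}t_sC_nt_{s'}^{-1}$, and then take $U_{n+1}$ small enough.

The sets $U_nt_{\eta\restr n}$ decrease, so their intersection $\phi(\eta)$ is nonempty and compact. If $\eta$ and $\eta'$ agree from $n$ on, then $\phi(\eta')=\phi(\eta)t_{\eta\restr n}^{-1}t_{\eta'\restr n}$, so $\phi(\eta)H=\phi(\eta')H$. If $\eta(n)\neq\eta'(n)$, then $\phi(\eta)^{-1}\phi(\eta')$ misses $C_n$. Hence $\phi(\eta)D\cap\phi(\eta')D=\emptyset$ for $\eta\neq\eta'$, and $\phi(\eta)H\cap\phi(\eta')H=\emptyset$ for $\EZ$-inequivalent $\eta,\eta'$.

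Put $\psi(\eta)=\zeta^{-1}[\phi(\eta)D/D]$. This is a subset of $Y_M$, since $\ol H\subseteq G_Y$, and (1)--(3) follow from the previous paragraph. Moreover, $\psi(\eta)$ is the decreasing intersection of the compact sets $\zeta^{-1}[U_nt_{\eta\restr n}D/D]$. If it misses a closed set, then so does one of them, and that one depends only on $\eta\restr n$. So $\psi$ is a continuous injection of a compact space onto a Hausdorff one.
\end{proof}

\begin{rem}
For orbital $F_\sigma$ relations, \cite{KR16} also makes the sets $\psi(\eta)$ into $G_\delta$ sets, and witnesses (2) by automorphisms preserving the $E$-classes. We do not claim these two refinements in general.
\end{rem}

\section{Characterisation of Galois groups and Borel cardinalities}
Fix a compact group $G$ and a compactly generated normal subgroup $N$. We may choose a compact generating set $K$ of $N$ which is symmetric, invariant under conjugation by $G$, and contains $1$.

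We will build a theory whose Galois group is $G/N$. It describes the leaves of a tree, with an element of $G$ attached to each pair of leaves, so that the product around any triangle lies in $K$. Trees are used because the defect of a triangle is then concentrated at its median, as for the quasimorphisms of Brooks \cite{Bro81}. First, we need a first order substitute for $(G,K)$ which brings in no Lascar invariants of its own.

\subsection{An auxiliary group}
\begin{prop}\label{prop:base}
There is a complete theory $T_0$ of size at most $w(G)+\aleph_0$, where $w(G)$ is the weight of $G$, whose monster model $\Lambda$ is a group with additional structure, and such that:
\begin{enumerate}
\item[(a)] a predicate $P$ defines a symmetric, conjugation invariant set containing $1$;
\item[(b)] there is an epimorphism $\st\colon\Lambda\to G$ with $\st[P]=K$, and $\st(w)$ is a continuous function of $\tp(w)$;
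\item[(c)] each element of $\ker(\st)$ is of the form $u^{-1}v$ with $u\equiv v$;
\item[(d)] any two tuples of the same type are at Lascar distance at most $8$.
\end{enumerate}
\end{prop}
\begin{proof}
We use a Boolean-valued structure, modelled on symmetric Cohen extensions. Let $\mathbf B$ be the complete Boolean algebra of regular open subsets of $\Omega=G^\N$. Let $\Sigma$ be the group of homeomorphisms of $\Omega$ of the form $h\times\mathrm{id}$, where $h$ is a homeomorphism of some $G^k$. Let $\Lambda_0$ be the group of continuous maps $\Omega\to G$ which depend on finitely many coordinates. Then $\Sigma$ acts on $\mathbf B$, and acts on $\Lambda_0$ by the automorphisms $\sigma f=f\circ\sigma^{-1}$.

Make $\Lambda_0$ into a $\mathbf B$-valued structure with its ordinary equality and group operations, and with a predicate for every $\Sigma$-equivariant map $\Lambda_0^n\to\mathbf B$. Quantifiers are interpreted by joins and meets. By induction, the value $\|\varphi(\bar f)\|$ of any formula is an equivariant function of $\bar f$.

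\begin{clm}
If $\bar f$ depends only on the coordinates in a finite set $s$, then $\|\varphi(\bar f)\|$ is a union of open sets depending only on those coordinates.
\end{clm}
Indeed, $\|\varphi(\bar f)\|$ is invariant under finitary permutations of $\N\setminus s$. Suppose it contains a nonempty open box $O\times O'\subseteq G^s\times G^{\N\setminus s}$. The permuted copies of $O'$ have dense union, so by regularity it contains $O\times G^{\N\setminus s}$. This proves the claim.

In particular, every sentence has value $0$ or $1$. By soundness of Boolean-valued semantics, the sentences of value $1$ form a complete consistent theory $T_0$. We will reduce its size at the end.

\emph{Proof of (a) and (b).} Let $P(f)$ have value $1$ if $f[\Omega]\subseteq K$, and $0$ otherwise. Then (a) is clear. Fix a basis of $G$ of size $w(G)$ consisting of nonempty sets. For basic $U$, let $Q_U(f)$ be the interior of the closure of $f^{-1}[U]$. The following hold in $T_0$, the last by considering constant functions:
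\begin{itemize}
\item $\bigvee_{i<k}Q_{U_i}(x)$ is valid if the $U_i$ cover $G$, and $\bigwedge_{i<k}Q_{U_i}(x)$ is inconsistent if $\bigcap_iU_i=\emptyset$;
\item $Q_U(x)\wedge Q_{U'}(y)$ implies $Q_{U''}(xy)$ if $UU'\subseteq U''$;
\item $Q_U$ is consistent, and it is consistent with $P$ exactly when $U$ meets $K$.
\end{itemize}
By the first item, for $w\in\Lambda$ there is a unique point $\st(w)$ in $\bigcap\{\ol U\mid Q_U(w)\}$, and
\[
\st(w)\in U\implies Q_U(w)\implies\st(w)\in\ol U.
\]
So $\st$ is continuous on types. It is a homomorphism by the second item. By the third item and compactness, it is onto and $\st[P]=K$.

\emph{Proof of (c).} Let $e_n\in\Lambda_0$ be the $n$-th coordinate projection. Given finitely many formulas in one variable, choose a conjunction $\chi$ deciding each of them, with $\|\chi(e_0)\|\neq0$. By the claim, $\|\chi(e_0)\|\supseteq e_0^{-1}[U]$ for some nonempty open $U$. Choose a nonempty open $U'$ and a basic $V\ni1$ with $U'V\subseteq U$.

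Suppose $w\in\Lambda_0$ does not depend on the $n$-th coordinate. Then $e_nw=\sigma e_0$ for some $\sigma\in\Sigma$: let $\sigma^{-1}$ replace $\omega_n$ by $\omega_nw(\omega)$ and then exchange the coordinates $0$ and $n$. Hence $\|\chi(e_nw)\|\supseteq(e_nw)^{-1}[U]$, and likewise for $1$ in place of $w$. It follows that
\[
\|\exists u\,(\chi(u)\wedge\chi(uw))\|\supseteq e_n^{-1}[U']\cap w^{-1}[V]
\]
for all large $n$. The union of the right-hand sides is dense in $w^{-1}[V]$, so $T_0$ proves $Q_V(w)\to\exists u\,(\chi(u)\wedge\chi(uw))$. By compactness, for each $w\in\ker(\st)$ there is $u$ with $u\equiv uw$.

\emph{Proof of (d).} Let $\theta(\bar x,\bar y)$ be thick, as witnessed by $n$, and write $\theta^k$ for its $k$-fold composition. Call a formula $\chi(\bar x)$ \emph{small} if it is consistent and $\chi(\bar x)\wedge\chi(\bar y)$ implies $\theta^2(\bar x,\bar y)$. We first show that for each $\bar f$,
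\begin{equation}\label{eq:small}\tag{$*$}
\bigvee_{\chi\text{ small}}\|\chi(\bar f)\|=1.
\end{equation}
Take a nonempty open box $O$, and $k$ such that $O$ and $\bar f$ depend only on the first $k$ coordinates. Divide $\N$ into consecutive blocks of length $k$, and let $\pi_l\in\Sigma$ exchange the blocks number $0$ and $l$. By thickness, for some $i<j<n$ the set $\|\theta(\pi_i\bar f,\pi_j\bar f)\|$ meets $\bigcap_{l<n}\pi_lO$. Using the claim and permuting blocks, we find nonempty open $O',O''\subseteq O$, depending only on the block $0$, with
\[
O'\cap\pi_lO''\subseteq\|\theta(\bar f,\pi_l\bar f)\|\qquad\text{for all }l\geq1.
\]
Let $\chi(\bar g)$ be the interior of the closure of $\bigcup\{\sigma O'\mid\sigma\in\Sigma,\ \sigma\bar f=\bar g\}$. This is a predicate, and $\chi(\bar f)\supseteq O'$. Any $\sigma,\sigma'\in\Sigma$ fix $\pi_l\bar f$ and $\pi_lO''$ for all large $l$, and for such $l$ we get
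\[
\sigma O'\cap\sigma'O'\cap\pi_lO''\subseteq\|\theta(\sigma\bar f,\pi_l\bar f)\wedge\theta(\pi_l\bar f,\sigma'\bar f)\|.
\]
The union of these sets $\pi_lO''$ is dense, so $\sigma O'\cap\sigma'O'\subseteq\|\theta^2(\sigma\bar f,\sigma'\bar f)\|$. Thus $\chi$ is small, and \eqref{eq:small} follows.

Choose a maximal family $\chi_1,\dots,\chi_t$ of small formulas such that no realisations of two different ones are $\theta$-related. It is finite by thickness. Put $\chi_i^+(\bar x)=\exists\bar y\,(\theta^3(\bar x,\bar y)\wedge\chi_i(\bar y))$. By maximality, every small formula implies some $\chi_i^+$, so $T_0\vdash\forall\bar x\bigvee_i\chi_i^+(\bar x)$ by \eqref{eq:small}. Two tuples of the same type satisfy the same $\chi_i^+$, so they are $\theta^8$-related. As $\theta$ was arbitrary, (d) follows by compactness.

Finally, pass to a sublanguage of size at most $w(G)+\aleph_0$ which contains the group operations, $P$ and the $Q_U$, and which contains the symbols of $\chi_1,\dots,\chi_t$ for each of its thick formulas. Properties (a)--(d) hold for this reduct.
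\end{proof}

\subsection{Labelled trees}
A \emph{binary tree on} a finite set $A$ is a tree whose leaves are the elements of $A$ and whose other vertices have degree $3$. Removing an edge divides $A$ into two parts, and we call this partition a \emph{split}. For distinct leaves, we write $xy|zw$ if some split separates $x,y$ from $z,w$. This relation determines the tree, and its restriction to any subset again comes from a binary tree (cf.\ the $D$-relations of \cite{AN98}). For $|A|\geq2$, a new leaf is added by attaching it to the midpoint of an edge.

\begin{dfn}
Let $\Lambda\models T_0$. A \emph{configuration} over $\Lambda$ is a set $A$ with a relation $xy|zw$, which comes from a binary tree on every finite subset, and with a map $c\colon A^2\to\Lambda$ such that:
\begin{enumerate}
\item[(C1)] $c(x,x)=1$ and $c(y,x)=c(x,y)^{-1}$;
\item[(C2)] $c(x,y)c(y,z)c(z,x)\in P$;
\item[(C3)] if $xy|zw$, then $c(x,z)c(y,z)^{-1}=c(x,w)c(y,w)^{-1}$.
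\end{enumerate}
\end{dfn}

Given (C1), it suffices to check (C2) for one ordering of each triple of distinct points. For finite $A$, condition (C3) says that each split $(A',A'')$ is \emph{flat}: there are maps $\alpha\colon A'\to\Lambda$ and $\beta\colon A''\to\Lambda$ with $c(x,y)=\alpha(x)\beta(y)$ for $x\in A'$, $y\in A''$. Flatness is symmetric in the two sides, and is automatic if one of them is a singleton.

We will use the following observation twice. Suppose that on a set $C$ we have $c(\cdot,z)=c(\cdot,b)g$ for some constant $g$. Then
\begin{equation}\label{eq:copy}\tag{$\dagger$}
c(x,x')c(x',z)c(z,x)=c(x,x')c(x',b)c(b,x)\qquad\text{for }x,x'\in C,
\end{equation}
and a flat split with one side inside $C$ and with $b$ on the other side stays flat when $z$ is added next to $b$.

\begin{lem}\label{lem:amal}
Suppose $A$ and $B\cup\{z\}$ are finite configurations which agree on $B\subseteq A$, and $z\notin A$. Then they extend to a configuration on $A\cup\{z\}$.
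\end{lem}
\begin{proof}
While $|B|<2$ and $B\neq A$, we can add a point of $A$ to $B$, extending $c$ so that the products in (C2) are $1$. So assume that $|B|\geq2$. The leaf $z$ is attached to an edge of the tree on $B$, with split $(B',B'')$. Attach $z$ to an edge of the tree on $A$ whose split $(A',A'')$ extends $(B',B'')$. Fix $a'\in B'$ and $a''\in B''$, and put
\begin{align*}
c(x,z)&=c(x,a'')c(a'',a')c(a',z)&&(x\in A'),\\
c(y,z)&=c(y,a')c(a',a'')c(a'',z)&&(y\in A'').
\end{align*}
On $B$ this agrees with the given values, because $(B',B''\cup\{z\})$ and $(B'',B'\cup\{z\})$ are flat.

Apart from $(A,\{z\})$, every split of the new tree has a side contained in $A'$ or in $A''$ which is a side of a split of $A$. So the observation above gives (C3), and gives (C2) for triples with two points in $A'$ or two points in $A''$. For $x\in A'$ and $y\in A''$, write $c(x,y)=\alpha(x)\beta(y)$ and put $g=\alpha(x)\alpha(a')^{-1}$. Then $c(x,z)=g\,c(a',z)$ and $c(y,z)=\beta(y)^{-1}\beta(a'')c(a'',z)$, so
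\[
c(x,y)c(y,z)c(z,x)=g\,c(a',a'')c(a'',z)c(z,a')\,g^{-1}\in P.\qedhere
\]
\end{proof}

Given disjoint configurations $A\ni x$ and $A'\ni x'$, we define their \emph{join at $x,x'$}. For finite subsets containing $x$ and $x'$, connect the midpoints of the edges ending in $x$ and in $x'$ by a new edge (if a subset is a singleton, use the point itself). These trees are compatible with restriction, so they define the quaternary relation on $A\cup A'$. For $a\in A$ and $a'\in A'$, put
\[
c(a,a')=c(a,x)c(x',a'),\qquad c(a',a)=c(a,a')^{-1}.
\]

\begin{lem}\label{lem:join}
The join is a configuration.
\end{lem}
\begin{proof}
We may assume that $A$ and $A'$ are finite. The split $(A,A')$ is flat by definition. Any other split has a side which is a singleton, or is a side of a split of $A$ not containing $x$, or is a side of a split of $A'$ not containing $x'$. On $A$, each $c(\cdot,a')$ is $c(\cdot,x)$ times a constant, and symmetrically on $A'$. So (C3) and (C2) follow from the observation around \eqref{eq:copy}.
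\end{proof}

Let $T$ be the theory with two sorts $\Lambda$ and $X$ which says that $\Lambda\models T_0$, that $X$ is a configuration over $\Lambda$, and that every one-point extension over $\Lambda$ of a finite subconfiguration is realised in $X$. The last condition is a first order scheme, since we can quantify over the finitely many new values of $c$.

\begin{lem}\label{lem:qe}
The theory $T$ is consistent and complete. For tuples $\bar a$ in $X$ and $\bar b$ in $\Lambda$, the type of $\bar a\bar b$ is determined by equality and the quaternary relation on $\bar a$, together with the $T_0$-type of $\bar b$ and the elements $c(a_i,a_j)$.
\end{lem}
\begin{proof}
For consistency we may pass to a countable reduct of $T_0$. Over a countable model $\Lambda$, Lemma~\ref{lem:amal} gives a chain of finite configurations whose union realises all the required extensions.

Between two $\aleph_0$-saturated models, the finite partial maps which preserve the stated data form a back-and-forth system. An element of $\Lambda$ can be added by saturation. To add $z\in X$, first add the elements $c(a_i,z)$. Their images describe a one-point extension on the other side, because (C1)--(C3) are expressed by formulas of $T_0$, and this extension is realised.
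\end{proof}

In particular, $X$ is the set of realisations of a complete type. We now work in $\mon\models T$.

\begin{lem}\label{lem:stab}
Every automorphism $\sigma$ fixing a point $x\in X$ lies in $\Autf(\mon)$.
\end{lem}
\begin{proof}
Take a model $M\ni x$, and let $\bar b$ enumerate $\Lambda(M)$. By Lemma~\ref{lem:qe}, a sequence in $\Lambda$ which is indiscernible in $T_0$ is indiscernible over $x$ in $T$. So Proposition~\ref{prop:base}(d) gives $x\bar b\equiv_Lx\sigma(\bar b)$. Composing $\sigma$ with an element of $\Autf(\mon)$, we may assume that it fixes $x$ and $\Lambda(M)$ pointwise.

Let $A=X(M)\cup\sigma[X(M)]$. Let $A'$ be a disjoint copy of the configuration $X(M)$, with the same values of $c$, and let $x'$ be the copy of $x$. By Lemma~\ref{lem:join}, the extension axioms and saturation, we may realise the join of $A$ and $A'$ at $x,x'$ inside $X$, over $A$. By Lemma~\ref{lem:qe}, $M'=\Lambda(M)\cup A'$ has the same type as $M$, so it is a model.

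The union of $\sigma\restr_{X(M)}$ and the identity on $A'$ preserves the quaternary relation, by the definition of the join and because $\sigma x=x$. It also preserves $c$, since $c(\sigma a,x)=\sigma(c(a,x))=c(a,x)$ for $a\in X(M)$. By Lemma~\ref{lem:qe}, $\sigma$ agrees on $M$ with an automorphism fixing $M'$. So it lies in $\Aut(\mon/M')\Aut(\mon/M)$.
\end{proof}

Put $\delta=\st\circ\,c\colon X^2\to G$. This function is invariant, and (C2) gives
\begin{equation}\label{eq:coc}\tag{$\ddagger$}
\delta(x,y)\delta(y,z)N=\delta(x,z)N.
\end{equation}

\begin{lem}\label{lem:lascar}
For $x,y\in X$, we have $x\equiv_Ly$ if and only if $\delta(x,y)\in N$.
\end{lem}
\begin{proof}
By \eqref{eq:coc}, the right-hand side is a bounded invariant equivalence relation, so it is implied by $\equiv_L$.

Conversely, let $x\neq y$ and $\delta(x,y)\in N$. By Proposition~\ref{prop:base}(b) and (c), $c(x,y)$ is a product $w_1\cdots w_n$ of elements of the form $u^{-1}kv$, with $u\equiv v$ and $k\in P$. If $n>1$, the extension axioms give $z\notin\{x,y\}$ with $c(x,z)=w_1$ and $c(z,y)=w_2\cdots w_n$. So by induction we may assume that $c(x,y)=u^{-1}kv$.

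There is now $z\notin\{x,y\}$ with $c(z,x)=u$ and $c(z,y)=v$, because these values give $c(z,x)c(x,y)c(y,z)=k\in P$. By Lemma~\ref{lem:qe}, $zx\equiv zy$. Lemma~\ref{lem:stab} yields $x\equiv_Ly$.
\end{proof}

\subsection{Main characterisation theorem}
\begin{prop}\label{prop:real}
Let $T$ be the theory constructed above.
\begin{enumerate}
\item $\Gal(T)\cong G/N$ as topological groups. If $G$ is Polish, then $\Gal(T)\sim_BE_N$ and $\Gal_0(T)\sim_BE_N\restr_{\ol N}$.
\item For $N\leq H\leq G$, the condition $\delta(x,y)\in H$ defines a bounded invariant equivalence relation $E$ on $X$, and for any model $M$ there is a continuous surjective reduction of $E^M$ to $E_H$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix a model $M$ and $x\in X(M)$. The map $\tp(y/M)\mapsto\delta(x,y)$ is continuous, and it is onto $G$ by the extension axioms. Together with \eqref{eq:coc}, this gives (2).

By invariance and \eqref{eq:coc}, $\sigma\mapsto\delta(x,\sigma x)N$ is a homomorphism $\Aut(\mon)\to G/N$. It is onto because $\Aut(\mon)$ is transitive on $X$. By Lemma~\ref{lem:lascar}, its kernel is $\Autf(\mon)\Aut(\mon/x)$, which equals $\Autf(\mon)$ by Lemma~\ref{lem:stab}. The resulting isomorphism is induced by the continuous surjection $S_m(M)\to G$ given by $\tp(\sigma m/M)\mapsto\delta(x,\sigma x)$. So (1) follows from Lemma~\ref{lem:corr}.
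\end{proof}

\begin{thm}\label{thm:char}
\leavevmode
\begin{enumerate}
\item Let $\lambda$ be an infinite cardinal. A topological group is isomorphic to the Lascar Galois group of a complete theory of size at most $\lambda$ if and only if it is isomorphic to $G/N$, where $G$ is a compact group of weight at most $\lambda$ and $N$ is a compactly generated normal subgroup.
\item The Borel cardinalities of the groups $\Gal(T)$, for countable $T$, are exactly those of the relations $E_N$, where $N$ is a normal $F_\sigma$ subgroup of a compact Polish group. For $\Gal_0(T)$, the same holds with $N$ dense.
\item The Borel cardinalities of bounded invariant equivalence relations on complete types, in countable theories and countably many variables, are exactly those of the relations $E_H$, where $H$ is a subgroup of a compact Polish group. This remains true if the relations and the subgroups are both required to be $F_\sigma$.
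\end{enumerate}
\end{thm}
\begin{proof}
In (1), necessity follows from Theorem~\ref{thm:cover} and Lemma~\ref{lem:corr}, and sufficiency from Proposition~\ref{prop:real}(1). For (2), use Theorem~\ref{thm:ctbl} and Proposition~\ref{prop:real}(1), together with the fact that every $\sigma$-compact subgroup of a compact metrisable group is compactly generated \cite{FS03}. For (3), use Theorem~\ref{thm:ctbl}, Corollary~\ref{cor:corr}, and Proposition~\ref{prop:real}(2) with $N$ trivial.
\end{proof}

\begin{ex}\label{ex:ideals}
If $N$ is dense in $G$, then the Kim-Pillay Galois group of $T$ is trivial, so $X$ is a single $\equiv_\KP$-class. Hence, for each dense normal $F_\sigma$ subgroup $N$ of a compact Polish group, $E_N$ has the Borel cardinality of $\equiv_L$ on a Kim-Pillay class.

In particular, we can take for $N\leq(\Z/2\Z)^\N$ any $F_\sigma$ ideal containing the finite sets. This realises ${\bf E}_1$, the summable relation ${\bf E}_2$ and, by \cite{Maz00}, continuum many pairwise incomparable Borel cardinalities.
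\end{ex}

\section{Applications to Lascar strong types}
\subsection{Essentially countable coset relations}
We will use three known results.

\begin{fct}[\cite{Mac57}]\label{fct:mackey}
If a standard Borel group carries a probability measure which is quasi-invariant under right translations, then its Borel structure is generated by a locally compact Polish group topology.
\end{fct}

\begin{fct}[\cite{Kec92}]\label{fct:lac}
For a free Borel right action of a locally compact Polish group on a standard Borel space, there are a Borel set $Y$ meeting every orbit and a neighbourhood $O$ of $1$ such that $yO\cap Y=\{y\}$ for all $y\in Y$.
\end{fct}

A graph has \emph{polynomial growth} if the size of its balls of radius $k$ is bounded by a polynomial in $k$, uniformly in the centre. Such a Borel graph has finite Borel asymptotic dimension \cite{BY}. The theorem on increasing unions from \cite{CJMST23} therefore gives the following.

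\begin{fct}\label{fct:poly}
If $\mathcal G_0\subseteq\mathcal G_1\subseteq\dots$ are Borel graphs of polynomial growth on a standard Borel space, then the connectedness relation of their union is hyperfinite.
\end{fct}

\begin{prop}\label{prop:hyp}
Let $H$ be a dense $F_\sigma$ subgroup of a compact Polish group $G$, and let $N\leq H$ be normal in $G$. Suppose there are a compact Polish group $G'$ and a Borel map $G'\to H$ which induces an epimorphism $G'\to H/N$. If $E_H$ is essentially countable, then $E_H\leq_B\EZ$.
\end{prop}
\begin{proof}
\emph{Step 1: a locally compact topology on $H$.} Let $f$ be a Borel reduction of $E_H$ to a countable Borel equivalence relation $F$. By the Feldman-Moore theorem, $F$ is induced by a countable group $\{\gamma_n\mid n\in\N\}$ of Borel automorphisms. The Borel set $\{(y,g)\mid y\mathrel{F}f(g)\}$ has $\sigma$-compact sections, since each is empty or a coset of $H$. By the Arsenin-Kunugui theorem \cite[Theorem 18.18]{Kec95}, it has a Borel uniformisation $t$. Put $s_n(g)=t(\gamma_nf(g))\in gH$. The set $A_g=\{s_n(g)\mid n\in\N\}$ depends only on $gH$.

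Let $\mu$ be the Haar measure of $G$, and for Borel $B\subseteq H$ put
\[
\nu(B)=\sum_n2^{-n-1}\mu\{g\mid s_n(g)^{-1}g\in B\}.
\]
Then $\nu(B)=0$ if and only if $g\notin A_gB$ for almost all $g$. For $h\in H$, the condition $g\in A_gBh$ is equivalent to $gh^{-1}\in A_{gh^{-1}}B$. So $\nu$ is quasi-invariant, and Fact~\ref{fct:mackey} gives a locally compact Polish group topology $\mathcal T$ on $H$ with the same Borel sets.

Borel homomorphisms between Polish groups are continuous. So $\mathcal T$ refines the topology inherited from $G$, and the two agree on $\mathcal T$-compact sets. For the same reason, the quotient of $H$ by the $\mathcal T$-closure of $N$ is a continuous image of $G'$, and so is compact. Hence there is a symmetric, $\mathcal T$-open, relatively $\mathcal T$-compact set $W\ni1$ with $H=WN$.

\emph{Step 2: invariant compact sets.} Choose an increasing sequence of symmetric $\mathcal T$-compact sets $B_j\ni1$ such that every $\mathcal T$-compact set lies in one of them. Put $L_j=\bigcap_{g\in G}gB_jg^{-1}$. These sets are $\mathcal T$-compact, symmetric and invariant under conjugation by $G$.

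We claim that they cover $N$. For $x\in N$, the closed sets $\{g\mid gxg^{-1}\in B_j\}$ cover $G$, so one of them has nonempty interior. As $H$ is dense, finitely many of its left translates by elements $h\in H$ cover $G$. So the conjugacy class of $x$ lies in finitely many sets $hB_jh^{-1}$, and thus in some $B_{j'}$.

It follows that $H$ is the increasing union of the $\mathcal T$-open sets $WL_j$. Discarding finitely many indices, we may assume that $W^2\subseteq WL_j$ for all $j$.

\emph{Step 3: polynomial growth.} Fix $L=L_j$. By conjugation invariance, $L$ commutes with every subset of $G$. In particular, $W^k\subseteq L^{k-1}W$ and $(WL)^k\subseteq L^{2k}W$. We show that for $k\geq4$, the set $L^kW$ is covered by a bounded number of left translates of $L^{\lfloor k/2\rfloor}W$.

The two topologies agree on $L^{16}$, so there is a conjugation invariant open neighbourhood $U$ of $1$ in $G$ with $L^{16}\cap U^8\subseteq W$. The set $V=L^2\cap U$ is conjugation invariant and $V^8\subseteq W$, so $V^k\subseteq L^{\lfloor k/8\rfloor}W$. By compactness, $L\subseteq f_1V\cup\dots\cup f_nV$ for some $f_i\in L$. Colour each $l\in L$ by the least $i$ with $l\in f_iV$.

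We sort products as in the proof of Dicman's lemma. Given $x\in L^k$, write $x=l_1\cdots l_k$ with $l_i\in L$ so that the sequence of colours is lexicographically least. This sequence is non-decreasing, since we may replace $l_il_{i+1}$ with $l_{i+1}(l_{i+1}^{-1}l_il_{i+1})$. Therefore
\[
x\in f_1^{k_1}\cdots f_n^{k_n}V^k,\qquad k_1+\dots+k_n=k.
\]
Put $d=\lceil k/(8n)\rceil$ and write $k_i=dq_i+e_i$ with $0\leq e_i<d$. Then $q_i\leq8n$ and $\sum_ie_i\leq\lfloor k/8\rfloor$. Moving the factors $f_i^{e_i}\in L^{e_i}$ to the right, we get
\[
xW\subseteq f_1^{dq_1}\cdots f_n^{dq_n}L^{2\lfloor k/8\rfloor}W^2\subseteq f_1^{dq_1}\cdots f_n^{dq_n}L^{\lfloor k/2\rfloor}W.
\]
So $(8n+1)^n$ translates suffice. Iterating, we see that $(WL)^k$ is covered by polynomially many left translates of $L^3W$.

\emph{Step 4: hyperfiniteness.} Apply Fact~\ref{fct:lac} to the right action of $(H,\mathcal T)$ on $G$, obtaining $Y$ and $O$. The set $Y$ meets each coset of $H$ in a nonempty countable set, so $E_H\leq_BE_H\restr_Y$ by the Lusin-Novikov theorem.

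Let $\mathcal G_j$ be the Borel graph on $Y$ in which distinct $y,y'$ are adjacent when $y^{-1}y'\in WL_j$. Choose a $\mathcal T$-neighbourhood $O'$ of $1$ with $O'^{-1}O'\subseteq O$. Each set $gO'$ contains at most one point of $Y$, and finitely many left translates of $O'$ cover $L_j^3W$. By Step 3, $\mathcal G_j$ has polynomial growth. These graphs increase, and the connectedness relation of their union is $E_H\restr_Y$. It is hyperfinite by Fact~\ref{fct:poly}.
\end{proof}

\subsection{The trichotomy}
\begin{thm}\label{thm:tri}
Let $T$ be countable and $a$ a countable tuple. Suppose $E$ is a bounded, invariant, orbital, $F_\sigma$ equivalence relation on $[a]_\equiv$, and $Y\ni a$ is a type-definable $E$-saturated subset of $[a]_\equiv$. Then exactly one of the following holds:
\begin{enumerate}
\item $E$ is type-definable and $E\restr_Y$ is smooth;
\item $E\restr_Y\sim_B\EZ$;
\item $E\restr_Y$ is not essentially countable.
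\end{enumerate}
\end{thm}
\begin{proof}
The cases are clearly exclusive. By \cite[Section 3.1]{KR16}, $E\restr_Y$ is smooth if and only if $E$ is type-definable. So it is enough to show that if $E\restr_Y$ is essentially countable, then $E\restr_Y\leq_B\EZ$.

Take $G,r,H$ as in Theorem~\ref{thm:ctbl}. Then $H$ is $F_\sigma$ and $E_H\restr_{\ol H}$ is essentially countable. Let $\Gamma_E$ be the group of automorphisms preserving every $E$-class. It is normal in $\Aut(\mon)$ and contains $\Autf(\mon)$, so $N=r^{-1}[\Gamma_E/\Autf(\mon)]$ is a normal subgroup of $G$ contained in $H$. As $E$ is orbital, the stabiliser of $[a]_E$ in $\Aut(\mon)$ is $\Gamma_E\Aut(\mon/a)$.

Let $T_a$ be $T$ with constants for $a$. Theorem~\ref{thm:cover} applied to $T_a$ gives a compact Polish group $G'$ and an epimorphism $r'\colon G'\to\Gal(T_a)$. Take a countable model $M'$, enumerated by $m'$, which contains the ambitious models used for $T$ and for $T_a$. Pull both correspondences back to types of $m'$ over $M'$. Lemma~\ref{lem:corr} then gives Borel maps
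\[
G'\to\{\tp(\sigma m'/M')\mid\sigma\in\Aut(\mon/a)\}\subseteq S_{m'}(M')\to G.
\]
Their composition $\beta$ has the property that $r\circ\beta$ is $r'$ followed by the natural homomorphism $\Gal(T_a)\to\Gal(T)$. The image of this homomorphism is the image of $\Aut(\mon/a)$. So $\beta$ takes values in $H$ and induces an epimorphism onto $H/N$.

Proposition~\ref{prop:hyp}, applied in $\ol H$, gives $E_H\restr_{\ol H}\leq_B\EZ$. By Theorem~\ref{thm:ctbl}, we conclude that $E\restr_Y\leq_B\Delta(2^\N)\times\EZ\leq_B\EZ$.
\end{proof}

Conjecture 2 of \cite{KPS13} asserts that every non-smooth $K_\sigma$ equivalence relation is bireducible with the restriction of $\equiv_L$ to a Kim-Pillay class in some countable theory.

\begin{cor}
No countable Borel equivalence relation which is not hyperfinite is bireducible with the restriction of $\equiv_L$ to a Kim-Pillay class or to a complete type. In particular, Conjecture 2 of \cite{KPS13} is false.
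\end{cor}
\begin{proof}
The relation $\equiv_L$ is orbital and $F_\sigma$, so Theorem~\ref{thm:tri} applies, and a countable Borel equivalence relation reducible to $\EZ$ is hyperfinite. The orbit relation of the shift action of the free group $F_2$ on $2^{F_2}$ is $K_\sigma$, countable and not hyperfinite \cite{JKL02}, so it is a counterexample to the conjecture.
\end{proof}

\begin{ex}
Orbitality is not needed for the equivalence of smoothness and type-definability \cite{KPR18}, but it cannot be removed from Theorem~\ref{thm:tri}. Let $H\leq\mathrm{SO}(3)$ be free of rank $2$. Then $E_H$ is induced by a free measure-preserving action of a non-amenable group, so it is countable and not hyperfinite. By Theorem~\ref{thm:char}(3), it is bireducible with a bounded $F_\sigma$ relation on a complete type.
\end{ex}

\subsection{Possible extensions}
Theorem~\ref{thm:char} determines the Borel cardinalities of Galois groups, and of bounded invariant relations on complete types. For $\equiv_L$ itself on a Kim-Pillay class, we have a large family of examples (Example~\ref{ex:ideals}) and an obstruction (Theorem~\ref{thm:tri}), but not an exact list. A positive answer to the following question would show that the examples are exhaustive.

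\begin{qu}
In a countable theory, is the restriction of $\equiv_L$ to a Kim-Pillay class always bireducible with $E_N$ for some dense normal $F_\sigma$ subgroup $N$ of a compact Polish group?
\end{qu}

\end{document}
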